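\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{A short construction of $\pi$-bases of small order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of I.~Gorelic's theorem on the order of
$\pi$-bases in regular initially $\kappa$-compact spaces without free
sequences of length $\kappa^+$. The proof also shows exactly which of
these spaces have a point-$\kappa$ $\pi$-base.
\end{abstract}

\maketitle

\section*{Introduction}

A $\pi$-base of small order ties the $\pi$-weight of a space to its
density and its calibers. The basic existence theorem is due to
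Shapirovskii \cite{Sh}: a compact Hausdorff space of tightness
$\kappa$ has a point-$\kappa$ $\pi$-base. Gorelic \cite{G} extended
this to regular initially $\kappa$-compact spaces of $\pi$-character
$\kappa$ with no free sequences of length $\kappa^+$. He constructed
special $\pi$-bases, which he named after Shapirovskii, and proved in
his Theorem 2.6 that in such a space all of them are point-$\kappa$.
We prove both that theorem and the existence of a point-$\kappa$
$\pi$-base directly from the definitions.

Section 1 contains our only lemma, which produces a free sequence from
two sequences of closed sets. It is a variant of the classical
construction of free sequences, which goes back to Arhangel'skii. It
replaces the covering characterization of free sequences and the
estimate of tightness in \cite[Lemma 2.4 and Fact 2.5]{G}.

Section 2 contains the theorem, and the main saving is in its existence
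part. As in \cite{G}, we mark points in the non-empty finite
intersections of the sets being chosen, and keep later sets away from
these points. In \cite{G} the points are added one at a time, each with
its own local $\pi$-base, which creates further intersections to be
treated. Scheduling this work takes the normal forms of ordinals and
the canonical $\kappa$-functions that occupy Section 1 of that paper.
We work instead inside an open set of least density. There all the
current intersections can be marked at once, since the marked points
are too few to be dense anywhere, and no schedule is needed. In
particular, we neither use nor reprove the auxiliary result
\cite[Theorem 2.2]{G} that every regular space has a Shapirovskii
$\pi$-base.

Section 3, on which nothing else depends, tests the hypotheses against
three known spaces.

The plan of our construction comes from Todor\v{c}evi\'c's proof
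\cite{T} that every Boolean algebra has a dense set whose centered
subsets are free sequences in the algebraic sense: pass to a
homogeneous piece, and shrink the members of a smallest $\pi$-base one
after another. To get a point of a topological free sequence from an
algebraic one of length $\kappa^+$, one intersects $\kappa^+$ closed
sets, which initial $\kappa$-compactness does not allow. Our
contribution is to combine that plan with the marked points of
Shapirovskii and Gorelic, so that only $\kappa$ closed sets are
intersected at a time. A different extension of Shapirovskii's theorem,
due to Juh\'asz and Szentmikl\'ossy \cite{JS}, concerns Tychonoff
spaces and assumes a bound on the $\pi$-character of all their
Tychonoff continuous images.

Throughout, $\kappa$ is an infinite cardinal and $\T_X$ is the set of
non-empty open subsets of $X$. The density of $X$ is $d(X)$. Closures
are always taken in $X$.

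\section{Free $\kappa^+$-sequences}

A sequence $\langle x_\nu:\nu<\theta\rangle$ in $X$ is {\bf free} if,
for each $\nu<\theta$, the sets $\{x_\mu:\mu<\nu\}$ and
$\{x_\mu:\nu\le\mu<\theta\}$ have disjoint closures. We write
$\F(X)\le\kappa$ when $X$ has no free sequence of length $\kappa^+$.
The space $X$ is {\bf initially $\kappa$-compact} if every family of at
most $\kappa$ closed sets with the finite intersection property has a
common point.

\begin{lemma}\label{free}
Let $X$ be initially $\kappa$-compact, and let $C_\xi$ and $F_\xi$, for
$\xi<\kappa^+$, be closed subsets of $X$ such that
\begin{itemize}
\item[(i)] $C_\xi\subseteq C_\eta$ whenever $\xi<\eta$;
\item[(ii)] $C_\xi\cap F_\xi=\emptyset$ for every $\xi$;
\item[(iii)] every intersection of finitely many sets $F_\xi$ meets
some $C_\eta$.
\end{itemize}
Then $X$ has a free sequence of length $\kappa^+$.
\end{lemma}

\begin{proof}
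1) Fix $\xi<\kappa^+$. The sets $F_\eta$, $\eta\le\xi$, have at most
$\kappa$ finite intersections. By (i), (iii) and the regularity of
$\kappa^+$, a single set $C_{g(\xi)}$ meets all of them. So initial
$\kappa$-compactness gives a point
\[
 y_\xi\in C_{g(\xi)}\cap\bigcap_{\eta\le\xi}F_\eta .
\]

2) By recursion on $\nu<\kappa^+$, choose $\xi_\nu<\kappa^+$ above
$\xi_\mu$ and $g(\xi_\mu)$ for all $\mu<\nu$. Then $y_{\xi_\mu}$ lies
in $C_{\xi_\nu}$ if $\mu<\nu$, and in $F_{\xi_\nu}$ if $\mu\ge\nu$.
These two closed sets are disjoint by (ii). Hence
$\langle y_{\xi_\nu}:\nu<\kappa^+\rangle$ is free.
\end{proof}

\section{Point-$\kappa$ $\pi$-bases in regular spaces}

A subfamily of $\T_X$ is a {\bf $\pi$-base} if every non-empty open set
includes one of its members, and a {\bf local $\pi$-base} at $p$ if
every neighbourhood of $p$ does. The least size of a $\pi$-base is
$\pi(X)$, and $\pi\chi(X)\le\kappa$ means that every point has a local
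$\pi$-base of size at most $\kappa$. A family is {\bf point-$\kappa$}
if no point lies in $\kappa^+$ of its members.

The following notion is needed only for part (B) of the theorem.

\begin{definition}\label{shap}
Let $\{p_\alpha:\alpha<\lambda\}$ be dense in $X$, and put
$P_\alpha=\{p_\beta:\beta<\alpha\}$. A family
$\{S_{\alpha,i}:\alpha<\lambda,\ i<\kappa\}\subseteq\T_X$ is a
{\bf Shapirovskii $\pi$-base} if
\begin{itemize}
\item[(a)] for each $\alpha$, the sets $S_{\alpha,i}$ form a local
$\pi$-base at $p_\alpha$;
\item[(b)] $\overline{P_\alpha}\cap\overline{S_{\alpha,i}}=\emptyset$
for all $\alpha$ and $i$;
\item[(c)] for each non-zero $\delta\le\lambda$ which is an ordinal
multiple $\kappa\cdot\epsilon$ of $\kappa$, there is
$\gamma(\delta)<\delta$ such that every non-empty intersection of
finitely many sets $\overline{S_{\alpha,i}}$ with
$\gamma(\delta)\le\alpha<\delta$ meets $\overline{P_\beta}$ for some
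$\beta<\delta$.
\end{itemize}
\end{definition}

In \cite[Definition 2.1]{G} one has $\lambda=d(X)$, and $\gamma$ is one
particular regressive function. So every Shapirovskii $\pi$-base in the
sense of \cite{G} is one in our sense, and part (B) below contains
\cite[Theorem 2.6]{G}.

\begin{theorem}[Gorelic]\label{main}
Let $X$ be regular and initially $\kappa$-compact, with
$\pi\chi(X)\le\kappa$ and $\F(X)\le\kappa$. Then
\begin{itemize}
\item[(A)] $X$ has a point-$\kappa$ $\pi$-base;
\item[(B)] every Shapirovskii $\pi$-base of $X$ is point-$\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (A)]
1) Collecting local $\pi$-bases at the points of a dense subset of $U$,
and keeping the members included in $U$, we get
\begin{equation}\tag{$*$}
 \pi(U)\le\max\{\kappa,d(U)\}\quad\text{for every }U\in\T_X .
\end{equation}

2) It is enough to show that every $W\in\T_X$ includes some $U\in\T_X$
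which has a point-$\kappa$ $\pi$-base. For then a maximal disjoint
family of such sets $U$ has dense union, and their $\pi$-bases together
form a point-$\kappa$ $\pi$-base of $X$.

3) Among the non-empty open subsets of $W$, take $U$ of least density
$\lambda$. If $\lambda\le\kappa$, then $\pi(U)\le\kappa$ by $(*)$ and
we are done. So let $\lambda>\kappa$, and use $(*)$ to list a
$\pi$-base of $U$ as $\{U_\alpha:\alpha<\lambda\}$.

4) Fix a point $c(V)\in V$ for every $V\in\T_X$. We define sets
$B_\alpha\in\T_X$ by recursion on $\alpha<\lambda$. At stage $\alpha$,
let $D_\alpha$ consist of the points $c(V)$, where $V$ runs over the
non-empty intersections of finitely many earlier sets $B_\beta$. Then
\[
 |D_\alpha|\le\max\{\omega,|\alpha|\}<\lambda\le d(U_\alpha),
\]
so the open set $U_\alpha\setminus\overline{D_\alpha}$ is non-empty.
Since $X$ is regular, we can choose $B_\alpha\in\T_X$ with
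\[
 \overline{B_\alpha}\subseteq U_\alpha\setminus\overline{D_\alpha}.
\]
As $B_\alpha\subseteq U_\alpha$, the sets $B_\alpha$ form a $\pi$-base
of $U$.

5) Suppose that some point lies in $B_{\alpha_\xi}$ for all
$\xi<\kappa^+$, where the $\alpha_\xi$ are strictly increasing. The
sets $C_\xi=\overline{D_{\alpha_\xi}}$ and
$F_\xi=\overline{B_{\alpha_\xi}}$ satisfy (i) and (ii) of
Lemma~\ref{free} by construction. They satisfy (iii) because any
intersection $V$ of finitely many $B_{\alpha_\xi}$ is non-empty, and
$c(V)\in D_{\alpha_\eta}$ once $\eta$ exceeds the indices $\xi$
involved. The lemma now contradicts $\F(X)\le\kappa$.
\end{proof}

\begin{proof}[Proof of (B)]
1) Suppose that $x$ lies in $\kappa^+$ members of a Shapirovskii
$\pi$-base. At most $\kappa$ members share a first index, so there are
strictly increasing $\alpha_\xi$, and $i_\xi<\kappa$, with
$x\in S_{\alpha_\xi,i_\xi}$ for all $\xi<\kappa^+$.

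2) The ordinal $\delta=\sup_\xi\alpha_\xi\le\lambda$ has cofinality
$\kappa^+$. Hence, if we write $\delta=\kappa\cdot\epsilon+\rho$ with
$\rho<\kappa$, then $\rho=0$, and (c) applies to $\delta$. Dropping an
initial segment of the sequence, we may assume that
$\alpha_0\ge\gamma(\delta)$.

3) Put $C_\xi=\overline{P_{\alpha_\xi}}$ and
$F_\xi=\overline{S_{\alpha_\xi,i_\xi}}$. Then (i) is clear and (ii) is
(b). Condition (iii) follows from (c), since every $F_\xi$ contains $x$
and the $\alpha_\xi$ are cofinal in $\delta$. Again Lemma~\ref{free}
contradicts $\F(X)\le\kappa$.
\end{proof}

The $\pi$-character entered the proof of (A) only through $(*)$, and
$(*)$ is also necessary for the conclusion.

\begin{corollary}\label{iff}
Let $\omega\le\tau\le\kappa$ be cardinals, and let $X$ be regular and
initially $\tau$-compact, with $\F(X)\le\tau$. Then $X$ has a
point-$\kappa$ $\pi$-base if and only if $(*)$ holds. In particular, it
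has one if $\pi\chi(X)\le\kappa$.
\end{corollary}

\begin{proof}
If $(*)$ holds, follow points 2)--5) of the proof of (A), with $\tau$
in place of $\kappa$ in point 5). Conversely, take a point-$\kappa$
$\pi$-base of $X$, and let $D$ be dense in $U\in\T_X$. The members
included in $U$ form a $\pi$-base of $U$. Each of them meets $D$, so
there are at most $\max\{\kappa,|D|\}$ of them.
\end{proof}

This includes the existence assertions of
\cite[Corollaries 2.7, 2.11 and 2.12]{G}.

\section{Counterexamples with one hypothesis omitted}

Let $\kappa=\omega$. By Corollary~\ref{iff}, a regular space has a
point-countable $\pi$-base if it has no uncountable free sequences,
satisfies $(*)$, and is countably compact. Each of the following
regular spaces has two of these properties but no point-countable
$\pi$-base.

\begin{example}
The compact space $\omega^*=\beta\omega\setminus\omega$ satisfies $(*)$
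and has no point-countable $\pi$-base.
\end{example}

We use three standard facts about $\omega^*$ (see
\cite[Section 3.6]{E}): its weight is $2^\omega$, every non-empty open
set includes $2^\omega$ disjoint non-empty open sets, and every
non-empty $G_\delta$ has non-empty interior. The first two give $(*)$.
By the last two and compactness, from any $\pi$-base we can recursively
choose $B_\alpha$, $\alpha<\omega_1$, with
$\overline{B_\alpha}\subsetneq\bigcap_{\beta<\alpha}B_\beta$. These
sets are distinct, and by compactness they have a common point.

\begin{example}[Hajnal and Juh\'asz \cite{HJ}]
Under CH, $2^{\omega_1}$ has a countably compact, hereditarily
separable subgroup which is not Lindel\"of.
\end{example}

Free sequences are discrete, so in this group they are countable. A
point-countable $\pi$-base would be countable, by separability. The
sets $BB^{-1}$, for $B$ in that $\pi$-base, would then form a countable
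base at the identity. The group would be separable and metrizable, and
hence Lindel\"of.

\begin{example}[Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS}]
It is consistent that some first-countable, hereditarily Lindel\"of,
zero-dimensional Hausdorff space has no point-countable $\pi$-base.
\end{example}

Here first countability gives $(*)$, and free sequences are countable
because all discrete subspaces are. See also \cite[Example 3.3]{G}.

\end{document}
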